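\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\HT}{\mathsf{HT}}
\newcommand{\SRT}{\mathsf{SRT}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\FS}{\mathrm{FS}}

\begin{document}

\title{A greedy coloring for Hindman's Theorem with bounded sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Write $\HT^{\leq n}_k$ for Hindman's Theorem restricted to $k$ colors and to sums of at most $n$ distinct terms. Dzhafarov, Jockusch, Solomon, and Westrick found a computable instance of $\HT^{\leq 3}_3$ whose solutions all compute $0'$, and they deduced that $\HT^{\leq 3}_3$ implies $\ACA$ over $\RCA$. We give a short proof in which the integers are colored greedily, each avoiding the colors of at most two smaller integers. No sums of three terms are used, so both conclusions hold already for $\HT^{\leq 2}_3$. This also lowers the number of colors from four to three in a theorem of Carlucci, Ko{\l}odziejczyk, Lepore, and Zdanowski.
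\end{abstract}

\maketitle

\section{Introduction}

Hindman's Theorem \cite{H}, abbreviated $\HT$, says that whenever the positive integers are split into finitely many classes, one class contains every nonempty finite sum of distinct members of some infinite set. This paper concerns how much information can be coded into that infinite set when only short sums are required to lie in the class.

Background on computability theory and on reverse mathematics can be found in Soare \cite{So} and Simpson \cite{Si}. Throughout, $\mathbb{N} = \{1,2,\dots\}$, and a $k$-\emph{coloring} is a map $c : \mathbb{N} \rightarrow k = \{0,\dots,k-1\}$. A set is \emph{monochromatic} if $c$ is constant on it.

Blass, Hirst, and Simpson \cite{BHS} placed $\HT$ between $\ACA$ and $\ACA^+$. Their lower bound comes from a computable coloring for which every set satisfying the conclusion of $\HT$ computes $0'$. Hindman, Leader, and Strauss (\cite{HLS}, Question 12) later asked whether the case of sums of at most two terms can be proved without proving the whole theorem. It is therefore natural to ask which of the following restrictions retain the lower bound.

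\begin{defn}
  For $X \subseteq \mathbb{N}$, the set $\FS^{\leq n}(X)$ consists of the sums of at least one and at most $n$ distinct elements of $X$. The principle $\HT^{\leq n}_k$ says that each $k$-coloring (an \emph{instance}) admits an infinite set $X$ (a \emph{solution}) for which $\FS^{\leq n}(X)$ is monochromatic.
\end{defn}

The main theorem of Dzhafarov, Jockusch, Solomon, and Westrick (\cite{DJSW}, Theorem 3.3 and Corollary 3.4) is that $\HT^{\leq 3}_3$ has a computable instance whose solutions all compute $0'$, and that it implies $\ACA$ over $\RCA$. Following \cite{BHS}, they count two kinds of gaps between the nonzero digits of a number and compare the parities of the counts. This requires a solution that is \emph{apart}, meaning that the nonzero digits of each element lie below those of the next. A four-coloring in base $3$ ensures that solutions can be thinned to apart ones, and a further argument in base $7$ saves one color.

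The simplest earlier coding argument known to us is due to Carlucci, Ko{\l}odziejczyk, Lepore, and Zdanowski (\cite{CKLZ}, Section 3). They count a single kind of ``important'' digit and show that $\HT^{\leq 2}_4$ implies $\ACA$. Their count takes two colors, and enforcing apartness doubles this number. To reach $\HT^{\leq 3}_3$ along these lines, one would still add the base $7$ argument.

In Section \ref{three} we prove the lower bound for $\HT^{\leq 2}_3$, which gives both of these theorems at once. The proof counts neither gaps nor digits, does not thin the solution, and has no separate step for saving a color. We require only that $n$ be colored differently from $n/2$ and from a certain remainder of $n$. Both numbers are smaller than $n$, so the usual greedy algorithm needs just three colors.

Two ideas are borrowed. From \cite{DJSW} we take the idea that separating a residue class from its double forces a solution to contain highly divisible numbers. From \cite{CKLZ} we take the method of decoding: comparing $x$ with $x+y$, for a highly divisible $y$, shows that $x$ bounds the time needed to enumerate an initial segment of $0'$. Colorings specified by pairs that must receive different colors also occur in Liao \cite{L}, where the pairs form a forest. Our contribution is to meet the two requirements by a single recursion in base $2$. We have not found the resulting bound for $\HT^{\leq 2}_3$ in the literature.

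Section \ref{two}, which is independent of the main proof, gives a brief verification of the two-color result of \cite{DJSW} along the same lines. We close with some questions.

\section{Hindman's Theorem for sums of length at most $2$ with three colors} \label{three}

We first treat computable instances and then carry the argument over to $\RCA$.

\begin{thm} \label{main}
  For some computable coloring $c : \mathbb{N} \rightarrow 3$, every infinite set $X$ with $\FS^{\leq 2}(X)$ monochromatic computes $0'$.
\end{thm}

\begin{proof}
Fix a computable injection $f : \mathbb{N} \rightarrow \mathbb{N}$ whose range has degree $0'$. For $k \geq 0$, put
\[
P_k = \{1\} \cup \{ 2^s \mid f(s) \leq k \} \qquad \text{and} \qquad p_k = \max P_k.
\]
The maximum exists because $f$ is injective, and $p_j$ divides $p_k$ whenever $j \leq k$.

For $n \in \mathbb{N}$, let $\lambda(n)$ be the largest $j$ such that $2^j$ divides $n$. Let $r(n)$ be the remainder when $n$ is divided by the largest element of $P_{\lambda(n)}$ not exceeding $n$. Then $0 \leq r(n) < n$, and $r$ is computable, since only the values $f(s)$ with $2^s \leq n$ are consulted. With the convention $c(0) = 0$, define recursively
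\[
c(n) = \text{the least color that differs from $c(r(n))$ and, if $n$ is even, from $c(n/2)$.}
\]
At most two colors are excluded, so $c$ is a computable $3$-coloring. We need two facts.
\begin{enumerate}
\item[(P1)] If $n \geq p_{\lambda(n)}$, then $r(n) = n \bmod p_{\lambda(n)}$.
\item[(P2)] If $u, v \geq p_k$ are odd and $u \equiv v \pmod{p_k}$, then $c(2^j u) = c(2^j v)$ for $0 \leq j \leq k$.
\end{enumerate}
The first is immediate from the definition of $r$. For the second, note that $r(2^j u) = r(2^j v)$ by (P1), since $p_j$ divides $p_k$. By induction on $j$, the same colors are therefore excluded for $2^j u$ as for $2^j v$, and the two numbers receive the same color.

Now suppose that $X$ is infinite and $\FS^{\leq 2}(X)$ is monochromatic.

We first claim that \emph{for every $k$ there is an $x \in X$ with $\lambda(x) > k$}. By the pigeonhole principle, there are $x < y$ in $X$ with $x \geq 2^k p_k$ and $y = x + 2^{k+2} p_k t$ for some $t \in \mathbb{N}$. Suppose that $x = 2^j u$ with $u$ odd and $j \leq k$. Then
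\[
x + y = 2^{j+1} v, \qquad \text{where } v = u + 2^{k+1-j} p_k t.
\]
The numbers $u$ and $v$ satisfy the hypotheses of (P2). Since a number and its double have different colors,
\[
c(x) = c(2^j v) \neq c(2^{j+1} v) = c(x+y).
\]
This is impossible, so $\lambda(x) > k$.

Next we claim that \emph{$x \geq p_{\lambda(x)}$ for every $x \in X$}. Let $k = \lambda(x)$ and suppose that $x < p_k$. By the first claim, some $y \in X$ is divisible by $p_k$, and in particular $y > x$. As $p_k$ is a power of $2$ and $2^k \leq x < p_k$, we have $\lambda(y) > k$ and hence $\lambda(x+y) = k$. Now (P1) gives $r(x+y) = x$. Thus $c(x+y) \neq c(x)$, which is again impossible.

To decide whether $k$ is in the range of $f$, search for an $x \in X$ with $\lambda(x) > k$. If $f(s) = k$, then $2^s \leq p_{\lambda(x)} \leq x$. So $k$ is in the range of $f$ exactly when it is among $f(1), \dots, f(x)$, and $X$ computes $0'$.
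\end{proof}

\begin{cor} \label{aca}
  $\RCA \vdash \HT^{\leq 2}_3 \rightarrow \ACA$.
\end{cor}

\begin{proof}
Over $\RCA$, the system $\ACA$ is equivalent to the statement that the range of every injection $f : \mathbb{N} \rightarrow \mathbb{N}$ exists (\cite{Si}, Lemma III.1.3). We apply the argument above to an arbitrary such $f$. The functions $r$ and $c$ are primitive recursive in $f$, so they exist.

In $\RCA$, an unbounded set has finite subsets of every size. The finite pigeonhole principle therefore shows that each $P_k$ is bounded, and it also supplies the pair $x, y$ in the first claim. We never need $k \mapsto p_k$ to exist as a function. The induction in (P2) is on the formula $j \leq k \rightarrow c(2^j u) = c(2^j v)$, with $k$, $u$, and $v$ fixed, so it is available in $\RCA$. Both claims thus hold, and they give
\[
(\exists s)[f(s) = k] \iff (\forall x \in X)\bigl[\lambda(x) > k \rightarrow (\exists s \leq x)[f(s) = k]\bigr].
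\]
The range of $f$ exists by $\Delta^0_1$ comprehension.
\end{proof}

Since $\FS^{\leq 2}(X) \subseteq \FS^{\leq 3}(X)$, and since a $3$-coloring is also a $4$-coloring, we recover the theorems of \cite{DJSW} and \cite{CKLZ}.

\begin{cor}
  Each of $\HT^{\leq 3}_3$ and $\HT^{\leq 2}_4$ has a computable instance whose solutions all compute $0'$, and each implies $\ACA$ over $\RCA$.
\end{cor}

\section{Hindman's Theorem for sums of length at most $2$ with two colors} \label{two}

A weaker conclusion for two colors is proved in \cite{DJSW}, Theorem 2.1. We include it for completeness. The coloring and the strategy are those of \cite{DJSW}, and only the verification is shortened.

\begin{thm}[Dzhafarov, Jockusch, Solomon, and Westrick]
  For each $\Delta^0_2$ set $A$, some computable instance of $\HT^{\leq 2}_2$ has only solutions that compute an infinite subset of $A$ or of its complement.
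\end{thm}

\begin{proof}
Write $A(k) = \lim_s g(k,s)$, where $g$ is computable with values in $\{0,1\}$. In this proof $u$ and $v$ denote integers prime to $3$. For $n = 3^k u$, let $c(n)$ be $g(k,n)$ if $u \equiv 1 \pmod 3$, and $1 - g(k,n)$ otherwise. Let $X$ be a solution.

Given $k$, choose $x < y$ in $X$ that are congruent modulo $3^{k+1}$ and so large that $g(j,s) = A(j)$ for all $j \leq k$ and $s \geq x$. If $x = 3^j u$ with $j \leq k$, then $x + y = 3^j v$ with $v \equiv 2u \pmod 3$, and so $c(x+y) \neq c(x)$. Hence $X$ contains arbitrarily large multiples of $3^{k+1}$.

Now let $x = 3^k u$ be any element of $X$. Choose $y > x$ in $X$ divisible by $3^{k+1}$ and so large that $g(k,x+y) = A(k)$. Then $x + y = 3^k v$ with $v \equiv u \pmod 3$, so $c(x) = c(x+y)$ yields $g(k,x) = A(k)$. Thus $X$ enumerates infinitely many pairs $(k, A(k))$. One of the two values occurs infinitely often, and every infinite set that is c.e.\ in $X$ has an infinite $X$-computable subset.
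\end{proof}

This argument goes through in $\RCA + \mathsf{B}\Pi^0_1$, where bounding provides a single stage by which $g(j,\cdot)$ has settled for all $j \leq k$. It yields the principle $\D^2_2$: if $g$ is two-valued and $\lim_s g(k,s)$ always exists, then this limit is constant on an infinite set. Over $\RCA$, that principle is equivalent to Stable Ramsey's Theorem $\SRT^2_2$ \cite{CJS,CLY}. So $\HT^{\leq 2}_2$ implies $\SRT^2_2$ over $\RCA + \mathsf{B}\Pi^0_1$. This is the statement in the published version of \cite{DJSW}. The March 2016 preprint omits the bounding hypothesis, and we do not prove that form.

\section{Open Questions}

The question from \cite{DJSW} of whether $\HT^{\leq 2}_2$ implies $\ACA$ is not settled here, and we do not know the answer for $\HT^{\leq 3}_2$ either. The requirements imposed in the proof of Theorem \ref{main} cannot always be met with two colors. For example, if $f(3) = 1$ and $f(4) > 2$, then adjacent numbers in the cycle $4, 12, 6, 14, 28, 4$ of length five must receive different colors.

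We also do not know whether $\HT^{\leq 2}_3$ is provable in $\ACA$. For sums of at most three terms, Liao \cite{L} has constructed a computable finite coloring with no $\Delta^0_3$ solution. Is there such an instance of $\HT^{\leq 2}_3$?

\end{document}
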